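# Embedded discrete constant mean curvature tori in the 3-sphere: Jacobi's equation and Lawson's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an embedded discrete minimal torus in $S^3$ belongs to an explicit family of nets inscribed in flat tori, as soon as its mesh size is small in terms of a bound for its curvature. Nothing is assumed about the combinatorics or the shapes of its convex faces. The family is strictly larger than that of the known discrete Clifford tori. Under the same hypotheses, and for all but a discrete set of mean curvatures, an embedded discrete constant mean curvature torus is tangent to a Killing field.

**MSC 2020.** *53A70*, *53A10*, 53C42, 65N30

**Keywords.** Circular net; Königs dual; mixed area; constant mean curvature; Clifford torus; Lawson conjecture; Jacobi field; compactness.

## 1. Introduction

The theory of constant mean curvature (cmc) tori has two sides. Integrable systems methods produce immersed tori in abundance [19], while embedded tori are very scarce. Lawson [16] conjectured that the Clifford torus is the only embedded minimal torus in $S^3$, and Pinkall and Sterling [19] conjectured that every embedded cmc torus in $S^3$ is rotational. These conjectures were proved by Brendle [6] and by Andrews and Li [1], respectively; see [21] for a recent second approach to the former.

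The theory of discrete cmc nets has developed on the constructive side. These nets were introduced through their integrable structure in [2] and [9], and they are the circular nets whose mixed area mean curvature [3] is constant. Bobenko, Hertrich-Jeromin and Lukyanenko [4] characterized them in all space forms by Königs duality. There is a Lawson correspondence [5], periodic examples arise from Darboux transformations [11], and analytic isothermic surfaces can be locally approximated by discrete isothermic nets [8]. The closed examples given in [4, Sect 5] are products of two polygons, the discrete Clifford tori. This suggests a discrete Lawson problem: are these the only embedded minimal tori? We know of no earlier uniqueness theorem in this direction.

The smooth proofs do not transfer directly. Brendle's maximum principle moves two points in directions that are not available on a net. A limiting argument alone shows at best that a fine net is *close* to the Clifford torus. Moreover, the answer is negative as stated: we shall meet arbitrarily fine embedded minimal tori that are not products.

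In this paper we solve the problem for fine nets. For every $\Lambda$ there is an $\varepsilon_0>0$ such that each embedded minimal torus in $S^3$, with curvature bounded by $\Lambda$ and face circles of radius at most $\varepsilon_0$, is *exactly* one of the "Clifford nets" of Def 5.1 (Thm 5.2). In particular its vertices lie on a flat torus. If the quadrangulation is not bipartite then the net is one of the products of [4], so that Lawson's conjecture holds verbatim (Cor 5.3). For nonzero mean curvature outside an explicit discrete set we obtain a tangent Killing field, a counterpart of the Pinkall–Sterling conjecture (Thm 5.4).

Two results of independent interest lead there. Firstly, Königs duality implies an exact discrete Jacobi equation for the normal components of Killing fields (Thm 3.2). Secondly, embedded cmc nets of bounded curvature subconverge under refinement to a closed smooth cmc surface, without any bound on area, genus or the shapes of faces (Thm 4.2). As the Jacobi equation is exact and linear, arbitrarily small solutions can be normalized. This allows us to pass symmetries from the limit back to the nets (Thm 4.3).

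Several ingredients are borrowed. The smooth theorems [6] and [7] identify the limits. Shape operators built from edge midpoints appear in [12] and [13]. Our piecewise affine functions are those of [18], and the role of the circumradius in Lemmas 2.4 and 4.1 is taken from finite element theory [14]. The periods in Cor 3.3 are discrete versions of the flux of [15], and the proof of Thm 4.2 uses the familiar stability of limit leaves, cf [17].

We do not settle the problem for coarse nets or without a curvature bound, and our $\varepsilon_0$ is not effective.

## 2. Circular nets and their shape operator

We use the notation of [4]. For a function $g$ on the vertices of a quadrangulation, an oriented edge $e=(ij)$ and a face $f=(ijkl)$, put
$$dg_e=g_j-g_i,\qquad g_e=\tfrac12(g_i+g_j),\qquad \delta g_{ik}=g_k-g_i .$$
Then $d(gh)_e=dg_e\,h_e+g_e\,dh_e$, and
$$\sum_{e\subset\partial f}g_e\otimes dh_e=\tfrac12(\delta g_{ik}\otimes\delta h_{jl}-\delta g_{jl}\otimes\delta h_{ik}).\tag{2.1}$$
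We write $a\wedge b=a\otimes b-b\otimes a$.

**2.1 Def.** *A* net *is a pair $(s,n)$ of maps from the vertices of a quadrangulated closed connected oriented surface to $S^3\subset\mathbb R^4$, such that $s$ maps each face to a planar strictly convex quadrilateral, and*
$$(s,n)=0,\qquad dn_e+k_e\,ds_e=0$$
*with real numbers $k_e$. It has* constant mean curvature $H$ *if the mixed area of $s$ and $z=n+Hs$ vanishes on every face:*
$$\delta s_{ik}\wedge\delta z_{jl}+\delta z_{ik}\wedge\delta s_{jl}=0 .$$

This is [4, Def 3.2]. Equivalently, $z$ is Königs dual to $s$: non-corresponding diagonals are parallel [4, Lemma 2.3]. By (2.1) it is also equivalent that the discrete 1-form
$$\Theta_e=ds_e\wedge z_e$$
be closed. The flat faces glue to a polyhedral surface $P$, which $s$ maps to $\mathbb R^4$. Each face is inscribed in a circle. We denote its area by $|f|$ and the linear plane parallel to it by $E_f$.

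**2.2 Def.** *The* mesh size *$\varepsilon$ is the largest radius of a face circle. The* curvature is bounded by $\Lambda$ *if $|n_i-n_j|\le\Lambda\,\mathrm{dist}_P(i,j)$ for all vertices $i,j$. The net is* embedded *if the central projection $P\to S^3$ is injective, and the star of each vertex $i$ projects injectively and with positive orientation to the tangent plane $T_i=\{s_i,n_i\}^\perp$, oriented by $\det(s_i,n_i,\cdot,\cdot)$.*

For example, suppose $|k_e|\le k_0$ and all face angles lie in $[\theta_0,\pi-\theta_0]$. Linear interpolation of $n$ on the triangles $(ijk)$ and $(kli)$ then shows that the curvature is bounded by $2k_0/\sin\theta_0$. We shall not need any such angle condition.

From now on nets are embedded, have constant mean curvature $H$ and have curvature bounded by $\Lambda$. Constants $C$ and $O(\cdot)$ depend only on $\Lambda$ and a bound for $|H|$, and $\varepsilon$ is small in terms of these.

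**2.3 Lemma & Def.** *The* shape operator *$S:E_f\to E_f$ of a face, defined by $S\,\delta s=-\delta n$ on both diagonals, is symmetric with trace $2H$ and $|S|\le C$. At each vertex of $f$, the components of $s$ and $n$ in $E_f$ are $O(\varepsilon)$.*

Namely, $(s_e,ds_e)=0$, and then $d(s,n)=0$ gives
$$(s_e,ds_e)=(n_e,ds_e)=0.\tag{2.2}$$
Taking the trace of (2.1) for $g=n$, $h=s$ shows that $S$ is symmetric. The mixed area condition says that $S-H$ is trace free.

By (2.2), reflection in $ds_e^\perp$ interchanges the values of $(s,n)$ at the ends of $e$. Identify $E_f\cong\mathbb C$ and let $s^T,n^T$ be the components in $E_f$. Then $|s^T|$ is the radius of the face circle, and $n^T/s^T$ takes a value $\zeta$ at $i,k$ and $\bar\zeta$ at $j,l$. Thus $\delta n_{ik}=\zeta\,\delta s_{ik}$, so that $|\zeta|\le\Lambda$. As $S-H$ is a multiple of a reflection, its operator norm is $|\zeta+H|$. This proves the lemma.

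The edge midpoints of a face form a parallelogram. Hence, for any vertex function $g$, there is a unique affine function on $f$ with the values $g_e$ at the midpoints. We denote the resulting piecewise affine function on $P$ by $\hat g$, and its facewise gradient by $\nabla\hat g$. It is continuous at edge midpoints, but in general nowhere else along edges. Note that $d\hat n=-S$.

The following observation makes our estimates independent of the shapes of faces.

$(*)$ *Let $G(y,w)$ be a $C^3$ function that is $O(|y-x|^3+|w-x|^3)$ at $y=w=x$ and vanishes whenever two of the points $x,y,w$ coincide. Then $|G|\le C\|G\|_{C^3}\,abc$, where $a\le b\le c$ are the sides of the triangle $xyw$.*

Indeed, collapsing the shortest side gives $|G|\le C\|G\|_{C^3}\,ac^2$, and $c\le2b$. Recall also that $abc=4\cdot\text{circumradius}\cdot\text{area}$.

Write $x=(s,n)\in\mathbb R^8$, put $Tv=(v,-Sv)$, and let $e_1,e_2$ be a positive orthonormal basis of $E_f$.

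**2.4 Lemma.** *Let $\eta(x,y)=-\eta(y,x)$ be of class $C^3$, and let $\eta_0|_x=\partial_y\eta(x,y)|_{y=x}$ be the associated 1-form on $\mathbb R^8$. Then*
$$\sum_{(ab)\subset\partial f}\eta(x_a,x_b)=|f|\,\big\{d\eta_0|_{x_i}(Te_1,Te_2)+O(\varepsilon\|\eta\|_{C^3})\big\}.$$

To see this, note that antisymmetry gives $\eta(x,y)=\eta_0|_{(x+y)/2}(y-x)+O(|y-x|^3)$. Hence $(*)$ applies to
$$G=\eta(x,y)+\eta(y,w)+\eta(w,x)-\tfrac12d\eta_0|_x(y-x,w-x).$$
Use this for the triangles $(ijk)$ and $(ikl)$, with $x=x_i$. Their sides in $\mathbb R^8$ are at most $1+\Lambda$ times their sides in $f$, so the errors add up to $O(\varepsilon|f|\,\|\eta\|_{C^3})$. The contributions of the diagonal cancel. The main terms add up to $\frac12d\eta_0(\delta x_{ik},\delta x_{jl})$, and $\delta x=T\delta s$. This proves the lemma.

## 3. Jacobi's equation via Königs duality

On a smooth cmc surface in $S^3$ with shape operator $S$, the normal component $J$ of a Killing field satisfies Jacobi's equation
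$$\Delta J+(2+|S|^2)J=0,\qquad |S|^2=\operatorname{tr}S^2.\tag{3.1}$$
We seek an exact counterpart. For $X\in\mathfrak{so}(4)$ put $J^X=(Xs,n)$. Since $ds_e$ and $dn_e$ are parallel,
$$J^X_e=(Xs_e,n_e).$$
We call $X$ *tangent* to the net if $J^X_e=0$ on all edges, that is, if $\hat J^X=0$.

On an edge, define $v^\times$ by $(v^\times,y)=\det(s_e,n_e,y,v)$, and set
$$\alpha_e(X)=\frac{(X\,ds_e^\times,n_e)+(X(2H\,ds_e+dn_e)^\times,s_e)}{|s_e|^2|n_e|^2-(s_e,n_e)^2}.\tag{3.2}$$
This is a discrete 1-form. Its numerator equals $(X\,ds_e^\times,y_e)$, where $y_e=n_e+(2H-k_e)s_e$.

On a smooth surface with principal directions $e_1,e_2$ we have $dJ^X(e_a)=(Xe_a,n+k_as)$, $e_1^\times=-e_2$ and $e_2^\times=e_1$. So there the same formula gives $\alpha(X)=*dJ^X$.

Identify $\mathfrak{so}(4)$ with $\Lambda^2\mathbb R^4$ by $\langle X,a\wedge b\rangle=(Xa,b)$, and let $\star$ be the Hodge operator. The key fact is that the "Wronskian" of two Killing fields is closed.

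**3.1 Lemma.** *For all $X,Y\in\mathfrak{so}(4)$ and every edge,*
$$J^X_e\,\alpha_e(Y)-J^Y_e\,\alpha_e(X)=d(\star Xz,Ys)_e+\langle[\star X,Y],\Theta_e\rangle .$$

By (2.2) there is a positive orthonormal basis $u_1,\dots,u_4$ such that $u_1,u_2$ span the oriented plane of $s_e,n_e$, with $y_e=|y_e|u_1$ and $ds_e=|ds_e|u_4$. Then $ds_e^\times$ is a positive multiple of $u_3$. With $X_{ab}=(Xu_a,u_b)$, the left hand side is
$$|ds_e||y_e|\,(X_{12}Y_{31}-Y_{12}X_{31})=(\star X\,ds_e,Yy_e),$$
because $(\star X)_{34}=X_{12}$ and $(\star X)_{42}=X_{13}$. Moreover,
$$ds_e\otimes y_e=ds_e\otimes z_e+dz_e\otimes s_e=d(z\otimes s)_e+\Theta_e .$$
The linear form $a\otimes b\mapsto(\star Xa,Yb)$ takes $a\wedge b$ to $([\star X,Y]a,b)$. Applying it proves the lemma.

**3.2 Thm.** *Each face carries a symmetric bilinear form $b_f$ on its affine functions such that, for all vertex functions $g$ and all $X$,*
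$$\sum_{e\subset\partial f}g_e\,\alpha_e(X)=b_f(\hat g,\hat J^X),\qquad\text{hence}\qquad\sum_f b_f(\hat g,\hat J^X)=0.\tag{3.3}$$
*For affine functions $g,h$ on $f$,*
$$\Big|\,b_f(g,h)-\int_f\big\{(\nabla g,\nabla h)-(2+|S|^2)gh\big\}\Big|\le C\varepsilon\int_f(|g|+|\nabla g|)(|h|+|\nabla h|).\tag{3.4}$$

We first compute $\hat J^X$ on $f$. Let $s_0,n_0$ be the means of $s,n$ over the four vertices. At the midpoints, $s_e=s_0+p$ and $n_e=n_0-Sp$ with $p\in\{\pm p_1,\pm p_2\}$. Separating the odd and even parts of $(Xs_e,n_e)$ in $p$ gives
$$d\hat J^X(v)=(Xv,n_0)-(Xs_0,Sv),\qquad \hat J^X(s_0)=(Xs_0,n_0)+O(\varepsilon^2|X|).\tag{3.5}$$
By Lemma 2.3 the vectors $s_0,n_0,e_1,e_2$ are orthonormal up to $O(\varepsilon)$. Taking $X$ in the span of $s_0\wedge n_0$, $e_1\wedge n_0$ and $e_2\wedge n_0$, we find that every affine function $h$ on $f$ is of the form $\hat J^X$, with
$$|X|\le C(|h(s_0)|+|\nabla h|).\tag{3.6}$$

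Now set $b_f(g,h)=\sum_eg(s_e)\alpha_e(X)$ for any $X$ with $\hat J^X=h$ on $f$. Write $g=\hat J^Y$. Since $\Theta$ is closed, Lemma 3.1 gives
$$\sum_{e\subset\partial f}J^Y_e\alpha_e(X)=\sum_{e\subset\partial f}J^X_e\alpha_e(Y).$$
Thus $b_f$ is well defined and symmetric. In the sum over all faces each edge occurs with both orientations, which proves (3.3).

To obtain (3.4), choose $X$ as in (3.6), extend $g$ constantly along $E_f^\perp$, and apply Lemma 2.4 to $\eta=g(s_e)\alpha_e(X)$. If $\alpha_0$ is the 1-form associated with (3.2), then
$$b_f(g,h)=|f|\,(dg\wedge\alpha_0+g\,d\alpha_0)|_{x_i}(Te_1,Te_2),$$
up to an error of the size allowed in (3.4).

Rotate $E_f$ by $O(\varepsilon)$ onto $T_i$, which causes an error of the same size. Then $(s_i,n_i,S)$ becomes the 2-jet of a smooth surface of constant mean curvature $H$, by the Cauchy–Kovalevskaya theorem. On that surface $\alpha_0=*dJ^X$, and $d\alpha_0=-(2+|S|^2)J^X\,dA$ by (3.1). By (3.5), the value and the differential of this smooth $J^X$ at $s_i$ agree with those of $h$ up to $O(\varepsilon|X|)$. This proves Thm 3.2.

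**3.3 Cor.** *A tangent Killing field $X$ commutes with all periods of $\Theta$.*

For, by (3.3), $\sum_{e\subset\partial f}g_e\alpha_e(X)=0$ for every $f$ and $g$. Taking $g$ supported at one vertex shows that $\alpha_{ij}(X)=a_i$ depends only on $i$. Then $a_j=-a_i$, so $J^Y_e\alpha_e(X)=-\frac12d(aJ^Y)_e$ is exact. By Lemma 3.1, each period $\Phi$ of $\Theta$ satisfies $\langle[\star X,Y],\Phi\rangle=0$ for all $Y$, that is, $[\star X,\Phi]=0$. Since $\star=\pm1$ on the two simple ideals of $\mathfrak{so}(4)$, we get $[X,\Phi]=0$.

## 4. Symmetry via compactness

We now consider sequences of nets with a common $\Lambda$, mean curvatures $H_\nu\to H$ and mesh sizes $\varepsilon_\nu\to0$. First we need a Rellich lemma for the discontinuous functions $\hat g$.

**4.1 Lemma.** *Let a planar disc $D$ be covered by meshes whose faces are affine images, with uniformly bounded distortion, of faces of these nets. Let $g_\nu$ be vertex functions with $\hat g_\nu$ and $\nabla\hat g_\nu$ bounded in $L^2(D)$. Then a subsequence of $\hat g_\nu$ converges in $L^2_{\rm loc}$ to some $g\in H^1(D)$, and $\nabla\hat g_\nu\rightharpoonup\nabla g$.*

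Cut each face into two triangles $\tau$, and let $\omega$ be a smooth 1-form with compact support in $D$. Since $\hat g$ is continuous at the midpoint $m$ of each side,
$$\int_D(d\hat g\wedge\omega+\hat g\,d\omega)=\sum_\tau R_\tau,\qquad R_\tau=\sum_{\text{sides of }\tau}\int(\hat g-\hat g(m))\,\omega .$$
Let $v_1,v_2,v_3$ be the oriented sides of $\tau$, and $\lambda_a$ the barycentric coordinate that vanishes on $v_a$. Integrating by parts along $v_3$, and then using Stokes' theorem, the contribution of $v_3$ becomes
$$\tfrac12\,d\hat g(v_3)\int_\tau d(\lambda_1\lambda_2)\wedge d(\omega(v_3)).$$
Now $d\lambda_a\wedge du=-du(v_a)\,dA/(2|\tau|)$. With $Q(a,b,c)=d\hat g(a)\,\partial_b\omega(c)$ we obtain
$$R_\tau=-\frac1{4|\tau|}\int_\tau\lambda_1\{Q(v_2,v_3,v_2)+Q(v_3,v_2,v_3)\}+\text{cyclic}.$$
The bracket is a cubic form that vanishes if any one side vanishes. So $(*)$ gives $|R_\tau|\le C\varepsilon\int_\tau|\nabla\hat g||\nabla\omega|$.

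Hence the distributional gradient of $\hat g_\nu$ is $\nabla\hat g_\nu+\varepsilon_\nu\operatorname{div}M_\nu$, with $M_\nu$ bounded in $L^2$. After multiplication by a cut-off function, the Fourier transform of $\hat g_\nu$ therefore has squared $L^2$ norm $O(R^{-2}+\varepsilon_\nu^2)$ outside the ball of radius $R$. This yields precompactness in $L^2_{\rm loc}$, and the formula for the gradient identifies the weak limit. The lemma is proved.

**4.2 Thm.** *After passing to a subsequence there are a smooth immersion $F:\Sigma\to S^3$ of a closed connected surface, with unit normal $N$ and constant mean curvature $H$, and homeomorphisms $P_\nu\to\Sigma$ under which $s$, $\hat n$ and the face planes converge uniformly to $F$, $N$ and the tangent planes. The map $(F,N)$ is injective. If $H=0$ then $F$ is an embedding. If $H>0$ then $F_t=\cos t\,F+\sin t\,N$ is an embedding for all small $t>0$.*

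*Local limits.* Let $o$ be a vertex. Within intrinsic distance $\rho$ of $o$, the face planes are $C(\rho+\varepsilon)$-close to $T_o$, by Lemma 2.3 and the curvature bound. Fix $\rho$ small. Projection to $T_o$ then preserves the orientation of these faces and distorts lengths by at most $2$. It is a local homeomorphism at the vertices too, as the winding number of a star does not change when $T_i$ is rotated to $T_o$. Lifting rays, we obtain a neighbourhood $D(o)$ of $o$ that is a graph over the disc of radius $\rho/4$ in $T_o$.

On $D(o)$ the map $\hat n$ is uniformly Lipschitz up to an error $O(\varepsilon)$, and $(s,\hat n)$ determines the derivative of the graph up to $O(\varepsilon)$. So any sequence of such discs subconverges, uniformly together with its derivatives, to a $C^{1,1}$ disc in $S^3$, and $\hat n$ converges to its normal. By Lemma 4.1, applied to the components of $n$, the operators $S$ converge weakly to its shape operator. Thus the limit has mean curvature $H$ almost everywhere, and it is smooth by elliptic regularity.

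*The global limit.* Pass to a subsequence along which the sets of all discs $D(o)$ converge in the Hausdorff sense to a compact family of smooth discs. Let $\Sigma$ be the set of their contact elements (point, normal). It is the Hausdorff limit of the vertex sets $\{(s_i,n_i)\}$, so it is compact and connected, and each of its points is the centre of a limit disc.

Two pieces of one embedded surface that are graphs over a common connected domain are equal or disjoint. Therefore two limit discs never cross: locally one lies weakly on one side of the other. By the strong maximum principle they coincide near any common contact element. So $\Sigma$ is a union of complete immersed cmc surfaces of bounded curvature, its leaves.

Suppose that some point of $\Sigma$ is a limit of points of $\Sigma$ that do not lie on the disc through it. Consider the universal cover of its leaf. Over each compact simply connected domain of this cover, the leaves through the approximating points are eventually normal graphs of functions $u_j\to0$. These have no zeros, again by the maximum principle. By Harnack's inequality, the $u_j$, normalized at one point, subconverge to a positive solution of (3.1) on the cover.

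The cover is therefore stable. But in a stable cmc surface in $S^3$, the radii of relatively compact intrinsic discs with nonempty boundary are bounded by a constant [20]. So the cover is compact, and integrating (3.1) gives a contradiction.

Thus $\Sigma$ is locally a single disc, hence a closed connected surface. Let $F$ and $N$ be its two projections.

*The homeomorphisms.* For large $\nu$, the value of $(s,\hat n)$ at a point of $P_\nu$ singles out a nearby sheet of $\Sigma$. Central projection to $S^3$, followed by normal projection to this sheet, is a local homeomorphism $P_\nu\to\Sigma$, hence a finite covering. As the net is embedded, the signed distance from the sheet is a continuous function that is injective on each fibre. So the covering is trivial, and it has one sheet because $P_\nu$ is connected.

*Double points.* At a double point of $F$ the two sheets touch with opposite normals. Write them as graphs $u_1$, with upward normal, and $u_2$, with downward normal. Then $u_1-u_2$ has one sign.

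If $H>0$ then $\Delta(u_1-u_2)=4H>0$ at the point of contact, so $u_1\ge u_2$. Moving both sheets along their normals separates them, and by compactness $F_t$ is embedded for small $t>0$.

If $H=0$ then the sheets coincide, and $\Sigma$ is a connected double cover of a one-sided closed embedded surface. There is no such surface in $S^3$, so $F$ has no double points. This proves Thm 4.2.

The *nullity* of $F$ is the dimension of the space of solutions of (3.1) on $\Sigma$.

**4.3 Thm.** *If the limit in Thm 4.2 has nullity $m$ then, for large $\nu$, the Killing fields tangent to the $\nu$-th net form a space of dimension at least $6-m$.*

Otherwise, along a subsequence, there are $m+1$ functions of the form $\hat J^X$ that are orthonormal in $L^2(P_\nu)$. The fields $X$ depend on $\nu$ and may be unbounded. By (3.3) with $g=J^X$, and by (3.4), their gradients are nevertheless bounded in $L^2$.

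Apply Lemma 4.1 on finitely many discs $D(o)$ whose halves cover $P_\nu$. A subsequence converges in $L^2$, with weakly convergent gradients, to orthonormal functions $J_0,\dots,J_m\in H^1(\Sigma)$. We may also assume that $2+|S|^2$ converges weak-$*$ in $L^\infty$ to some $V$.

Let $\chi$ be a smooth test function in one of the discs, and $g$ its restriction to the vertices. We have
$$\sum_{e\subset\partial f}g_e\,ds_e=|f|\,(\partial_1\hat g\,e_2-\partial_2\hat g\,e_1),$$
so Lemma 2.4 shows that $\hat g$ and $\nabla\hat g$ converge uniformly to $\chi$ and $\nabla\chi$. Passing to the limit in (3.3) and (3.4), we see that each $J_a$ solves $\Delta J+VJ=0$ weakly.

The same argument with a fixed $X$ shows that the functions $(XF,N)$ solve this equation. They also solve (3.1), and they have no common zero. Hence $V$ is the potential of (3.1), and $J_0,\dots,J_m$ are $m+1$ independent Jacobi fields. This contradiction proves the theorem.

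## 5. Discrete cmc tori in the 3-sphere

Identify $\mathbb R^4\cong\mathbb C^2$, and write $s=(s^1,s^2)$ and $n=(n^1,n^2)$.

**5.1 Def.** *A* Clifford net *is a net congruent to*
$$s=\begin{pmatrix}\cos\vartheta\;e^{i(\varphi-\sigma\beta_1/2)}\\ \sin\vartheta\;e^{i(\psi-\sigma\beta_2/2)}\end{pmatrix},\qquad n=\begin{pmatrix}-\cos\vartheta\;e^{i(\varphi+\sigma\beta_1/2)}\\ \sin\vartheta\;e^{i(\psi+\sigma\beta_2/2)}\end{pmatrix},\tag{5.1}$$
*with the following data.*

- *The constants $\vartheta\in(0,\frac\pi2)$ and $\beta_1,\beta_2\in(-\frac\pi2,\frac\pi2)$ satisfy $\cos^2\vartheta\cos\beta_1=\sin^2\vartheta\cos\beta_2$.*
- *The sign $\sigma=\pm1$ alternates along edges. It is omitted if $\beta_1=\beta_2=0$.*
- *The vertex map $(\varphi,\psi)$ into $(\mathbb R/2\pi\mathbb Z)^2$ takes faces to parallelograms whose sides satisfy $|d\varphi|,|d\psi|<\pi$ and*
$$\tan\tfrac{d\varphi}2\,\tan\tfrac{d\psi}2=\tan\tfrac{\beta_1}2\,\tan\tfrac{\beta_2}2 .\tag{5.2}$$

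Such nets are minimal. The condition on the constants says that $s\perp n$. On an edge, $ds^a$ and $dn^a$ are real multiples of a common unit complex number for $a=1,2$. Thus $ds$ and $dn$ are parallel if and only if
$$\sin\tfrac{d\varphi+\sigma\beta_1}2\sin\tfrac{d\psi-\sigma\beta_2}2+\sin\tfrac{d\varphi-\sigma\beta_1}2\sin\tfrac{d\psi+\sigma\beta_2}2=0,$$
which is (5.2).

Next, let $(x,y)$ and $(x',y')$ be the values of $(\tan\frac{d\varphi}2,\tan\frac{d\psi}2)$ on the sides $(ij)$ and $(il)$ of a face. In the same way, non-corresponding diagonals of $s$ and $n$ are parallel if and only if
$$(x+x')(y'-y)+(y+y')(x'-x)=0.$$
This says $xy=x'y'$, which follows from (5.2). Finally, the relation $\sum_{e\subset\partial f}k_e\,ds_e=0$ makes a face planar unless its four $k_e$ are equal.

**5.2 Thm.** *For every $\Lambda$ there is an $\varepsilon_0>0$ such that every embedded minimal torus in $S^3$, with curvature bounded by $\Lambda$ and mesh size at most $\varepsilon_0$, is a Clifford net.*

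Suppose there is a sequence of counterexamples with $\varepsilon_\nu\to0$. By Thm 4.2 a subsequence converges to a smooth embedded minimal torus. By Brendle's theorem [6], such a torus is congruent to the Clifford torus, so we may take
$$F=\tfrac1{\sqrt2}(e^{i\varphi},e^{i\psi}),\qquad N=\tfrac1{\sqrt2}(-e^{i\varphi},e^{i\psi}).$$
Its Jacobi operator $\Delta+4$ has nullity $4$. By Thm 4.3 the tangent Killing fields of the nets form spaces $\mathfrak a_\nu$ of dimension at least $2$.

To identify $\mathfrak a_\nu$, choose on each face a uniformly bounded branch $\chi$ of $\arg s^2$, and consider
$$\Phi_\nu=\sum_f\sum_{e\subset\partial f}\chi(s_e)\,\Theta_e .$$
The two contributions of an edge add up to $2\pi m_e\Theta_e$ with $m_e\in\mathbb Z$. The $m_e$ form a cycle, since $\arg s^2$ has a single-valued branch on each star. Thus $\Phi_\nu/2\pi$ is a period of $\Theta$.

By Lemma 2.4 and $\operatorname{tr}S=0$, we have $\Phi_\nu\to\int_\Sigma d\psi\wedge(dF\wedge N)$. This is a nonzero multiple of the generator of rotations of the first factor of $\mathbb C^2$, which is a regular element of $\mathfrak{so}(4)$. For large $\nu$ the centralizer of $\Phi_\nu$ is therefore a Cartan subalgebra close to the diagonal one, and by Cor 3.3 it equals $\mathfrak a_\nu$. After rotating the nets by rotations that tend to the identity, the rotations of both factors of $\mathbb C^2$ are tangent.

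This means that $n^a_e=\kappa_as^a_e$ on every edge, with real $\kappa_1\approx-1$ and $\kappa_2\approx1$. As $\kappa_1\neq\kappa_2$, the two equations (2.2) give
$$(s^1_e,ds^1_e)=(s^2_e,ds^2_e)=0 .$$
So reflection of $\mathbb C$ in the line $\mathbb Rs^a_e$ interchanges the values of $(s^a,n^a)$ at the ends of $e$. Consequently $|s^1|=\cos\vartheta$ and $|s^2|=\sin\vartheta$ are constant, and $\zeta_a=n^a/s^a$ changes to its conjugate along each edge.

On a face, Königs duality gives real $\mu,\mu'$ with $\delta n_{ik}=\mu\,\delta s_{jl}$ and $\delta n_{jl}=\mu'\delta s_{ik}$. With $\zeta_a$ evaluated at $i$, this reads
$$\zeta_a\,\delta s^a_{ik}=\mu\,\delta s^a_{jl},\qquad\bar\zeta_a\,\delta s^a_{jl}=\mu'\,\delta s^a_{ik}.\tag{5.3}$$
The face is almost tangent to the Clifford torus, so $\delta s^a_{ik}$ and $\delta s^a_{jl}$ do not both vanish. By (5.3) neither vanishes, and $|\zeta_1|^2=\mu\mu'=|\zeta_2|^2$. Since $|n|=1$, this common value is $1$.

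Thus $\zeta_1=-e^{i\sigma\beta_1}$ and $\zeta_2=e^{i\sigma\beta_2}$ with small constants $\beta_a$. This is (5.1), and $s\perp n$ is the condition on the constants. Comparing arguments in (5.3) gives $\varphi_i+\varphi_k=\varphi_j+\varphi_l$ and $\psi_i+\psi_k=\psi_j+\psi_l$. Parallelism of edges is (5.2). So the nets are Clifford nets, a contradiction which proves Thm 5.2.

If the quadrangulation is not bipartite then the $\zeta_a$ are real, so $\beta_1=\beta_2=0$ and $\vartheta=\frac\pi4$. By (5.2) the faces are then rectangles with sides along the $\varphi$- and $\psi$-axes. They tile the torus edge to edge, hence form a product grid. We conclude:

**5.3 Cor.** *Under the hypotheses of Thm 5.2, all vertices lie on a flat torus $S^1(\cos\vartheta)\times S^1(\sin\vartheta)$. If the quadrangulation is not bipartite, then the net is a product of two polygons inscribed in the minimal Clifford torus, as in [4, Sect 5].*

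We turn to nonzero mean curvature. Call $H$ *exceptional* if
$$|H|=\frac{m^2-2}{2\sqrt{m^2-1}}\quad\text{for an integer }m\ge2 .$$
These are the values at which smooth rotational tori bifurcate from products of circles, cf [1].

**5.4 Thm.** *For every $\Lambda$ and every non-exceptional $H$ there is an $\varepsilon_0>0$ such that every embedded torus in $S^3$ of constant mean curvature $H$, with curvature bounded by $\Lambda$ and mesh size at most $\varepsilon_0$, is tangent to a nonzero Killing field.*

The case $H=0$ was treated above, and we may assume $H>0$ after reversing $n$ and the orientation. By Thms 4.2 and 4.3 it suffices to show that every limit torus $F$ has nullity at most $5$.

Attach the collar between $F$ and $F_t$ to the domain into which the normal of the embedded torus $F_t$ points. This exhibits $F$ as the mean convex boundary of a compact immersed 3-manifold. By [7, Thm 2], a cmc torus with this property is tangent to the Killing field of a rotation about a great circle.

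This field has no zeros on $\Sigma$, as they would all have index $+1$. Its orbits close after one turn because $(F,N)$ is injective. Hence
$$F=(r(y)e^{i\varphi},p(y)),\qquad r>0,\quad y\in\mathbb R/\ell\mathbb Z,$$
with metric $r^2(d\varphi^2+dy^2)$. By Codazzi's equation the principal curvatures are $H\pm c/r^2$, where $c\ne0$ is constant and the plus sign belongs to the orbits. The first component of $N$ is $-(Hr+c/r)e^{i\varphi}$, so that
$$(r'/r)^2+r^2+(Hr+c/r)^2=1.\tag{5.4}$$
There are two cases.

(i) *$r$ is constant.* Then $F$ is a product of circles of radii $r$ and $\rho$, with $2|H|=|r/\rho-\rho/r|$. Its Jacobi fields are the Fourier modes $(m,l)$ with
$$\frac{m^2}{r^2}+\frac{l^2}{\rho^2}=\frac1{r^2}+\frac1{\rho^2}.$$
Apart from $(\pm1,\pm1)$, solutions must have $ml=0$, and these occur only for exceptional $H$. So the nullity is $4$.

(ii) *$r$ is not constant.* Put
$$a=\sqrt{1+H^2},\qquad r^2=|c|e^{2u}/a,\qquad w=4a|c|,\qquad\mu=1-2Hc-2a|c| .$$
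Then (5.4) becomes $u'^2=\mu-w\sinh^2u$, so $\mu>0$. Jacobi fields of frequency $m$ in $\varphi$ correspond to $\ell$-periodic eigenfunctions, with eigenvalue $m^2$, of
$$\mathcal L=\partial_y^2+W,\qquad W=w\cosh2u,\qquad w\le W\le w+2\mu .$$
Differentiation gives
$$\mathcal Lu'=0,\qquad\mathcal L\sinh u=\mu\sinh u,\qquad\mathcal L\cosh u=(\mu+w)\cosh u .$$
Put $q=p'/r$. The Killing fields that mix the two factors of $\mathbb C^2$ have as normal components the products of $\cos\varphi,\sin\varphi$ with $\operatorname{Re}q,\operatorname{Im}q$. Thus $\mathcal Lq=q$.

The closed plane curve $p$ is regular, so it does not lie in a line. Hence the constant Wronskian $\operatorname{Im}(\bar qq')$ is nonzero, and $\arg q$ is strictly monotone. Also $p$ is a $C^1$ limit of the corresponding curves of $F_t$, which are simple, so it has turning number $\pm1$. Therefore $\operatorname{Re}q$ and $\operatorname{Im}q$ have exactly two zeros each.

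We now use the oscillation theorem [10, Chap 8, Thm 3.1]. The periodic eigenvalues are $\mu_0>\mu_1\ge\mu_2>\mu_3\ge\mu_4>\dots$, and the eigenfunctions of $\mu_{2b-1}$ and $\mu_{2b}$ have exactly $2b$ zeros. It follows that $\mu_0=\mu+w$ and $\mu_1=\mu_2=1$. The functions $\sinh u$ and $u'$ have the same number $2b$ of zeros and the distinct eigenvalues $\mu$ and $0$. So $b\ge2$, $\mu<1$, and the eigenvalue $0$ is simple.

As $u'$ has at least four zeros and $W<w+2$, Sturm comparison gives $\ell>4\pi/\sqrt{w+2}$. If $w>1$, comparison for $\operatorname{Re}q$ gives $\ell\le2\pi/\sqrt{w-1}$. Hence $w<2$ in any case, and $\mu_0<3$. There are thus no Jacobi fields of frequency $m\ge2$. Frequencies $0$ and $1$ contribute dimensions $1$ and $4$, so the nullity is $5$. This proves Thm 5.4.

Note that we do not claim that the tangent field of the net is exactly a rotation. The exceptional values, where a product of circles has nullity $6$, remain open.

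**Example.** The constants $\beta_1,\beta_2$ cannot be omitted from Thm 5.2. Let $M$ be a large multiple of $6$, let $h=2\pi/M$, and put $\sigma=(-1)^{m+l}$ for $(m,l)\in\mathbb Z^2$. Consider
$$\text{(a)}\quad(\varphi,\psi)=h\,(m,l),\qquad\beta_1=\tfrac h2,\quad\beta_2=0,\qquad\tan^2\vartheta=\cos\tfrac h2;$$
$$\text{(b)}\quad(\varphi,\psi)=h\,(2m+l,\,m+2l),\qquad\beta_1=\beta_2=\beta,\quad\tan^2\tfrac\beta2=\tan h\,\tan\tfrac h2,\qquad\vartheta=\tfrac\pi4 .$$
Both satisfy (5.2). In both cases all periods of $(\varphi,\psi)$ have $m+l$ even, so (5.1) closes up to a torus.

As $M\to\infty$, the points $h^{-1}(\arg s^1,\arg s^2)$ locally approach the vertices of a periodic tiling of the plane by strictly convex quadrilaterals. These are trapezoids in (a) and kites in (b). The edge curvatures stay bounded, and they have opposite signs on adjacent sides of a face. So for large $M$ we obtain embedded minimal tori, with a common curvature bound and mesh size $O(h)$.

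Neither is a product of polygons. In (a) the vertices lie on a flat torus that is not minimal. In (b) they lie on the minimal Clifford torus, but the parameter lines converge to lines of slopes $\frac12$ and $2$, which are not curvature lines.

## References

1. B Andrews, H Li: *Embedded constant mean curvature tori in the three-sphere*; J Diff Geom 99, 169–189 (2015)
2. A Bobenko, U Pinkall: *Discretization of surfaces and integrable systems*; Oxf Lect Ser Math Appl 16, 3–58 (1999)
3. A Bobenko, H Pottmann, J Wallner: *A curvature theory for discrete surfaces based on mesh parallelity*; Math Ann 348, 1–24 (2010)
4. A Bobenko, U Hertrich-Jeromin, I Lukyanenko: *Discrete constant mean curvature nets in space forms: Steiner's formula and Christoffel duality*; arXiv:1409.2001 (2014)
5. A Bobenko, P Romon: *Discrete CMC surfaces in $\mathbb R^3$ and discrete minimal surfaces in $\mathbb S^3$. A discrete Lawson correspondence*; arXiv:1705.01053 (2017)
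6. S Brendle: *Embedded minimal tori in $S^3$ and the Lawson conjecture*; Acta Math 211, 177–190 (2013)
7. S Brendle: *Alexandrov immersed minimal tori in $S^3$*; Math Res Lett 20, 459–464 (2013)
8. U Bücking, D Matthes: *Constructing solutions to the Björling problem for isothermic surfaces by structure preserving discretization*; in Advances in discrete differential geometry, Springer, 309–345 (2016)
9. F Burstall, U Hertrich-Jeromin, W Rossman, S Santos: *Discrete surfaces of constant mean curvature*; arXiv:0804.2707 (2008)
10. E Coddington, N Levinson: *Theory of ordinary differential equations*; McGraw-Hill, New York (1955)
11. J Cho, K Leschke, Y Ogata: *Discrete constant mean curvature cylinders and isothermic tori*; arXiv:2401.06570 (2024)
12. F Dellinger: *Discrete isothermic nets based on checkerboard patterns*; arXiv:2205.01971 (2022)
13. T Hoffmann, A Sageman-Furnas, M Wardetzky: *A discrete parametrized surface theory in $\mathbb R^3$*; Int Math Res Not 2017, 4217–4258 (2017)
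14. K Kobayashi, T Tsuchiya: *Error analysis of Crouzeix–Raviart and Raviart–Thomas finite element methods*; arXiv:1712.06242 (2017)
15. N Korevaar, R Kusner, B Solomon: *The structure of complete embedded surfaces with constant mean curvature*; J Diff Geom 30, 465–503 (1989)
16. H B Lawson: *The unknottedness of minimal embeddings*; Invent Math 11, 183–187 (1970)
17. W Meeks, J Pérez, A Ros: *Limit leaves of an $H$ lamination are stable*; J Diff Geom 84, 179–189 (2010)
18. C Park, D Sheen: *$P_1$-nonconforming quadrilateral finite element methods for second-order elliptic problems*; SIAM J Numer Anal 41, 624–640 (2003)
19. U Pinkall, I Sterling: *On the classification of constant mean curvature tori*; Ann Math 130, 407–451 (1989)
20. H Rosenberg: *Constant mean curvature surfaces in homogeneously regular 3-manifolds*; Bull Austral Math Soc 74, 227–238 (2006)
21. Y Zhao: *A spinorial proof of the Lawson conjecture*; arXiv:2612.02841 (2026)
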